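# Resonant Raman Scattering through the Magneto-Exciton in Fractional Quantum Hall Systems of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

## Abstract

We calculate the resonant Raman amplitude of Fractional Quantum Hall systems analytically. At zero electron-hole separation, the sum over all magneto-exciton states reduces to one pole times a spin-2 matrix element, at any filling. For the $\nu=1/3$ Laughlin state with hard-core interaction we derive sum rules for the intensity and width of the Raman line. We prove that its weight is extensive and that its center and width have explicit bounds independent of system size. The line is shown to survive a weak electron-hole asymmetry.

The long-wavelength gap excitation of the $\nu=1/3$ Fractional Quantum Hall (FQH) liquid was discovered by Raman scattering (RS) [1]. Circularly polarized light has since shown that it carries spin 2 [2], as expected of the "graviton" of the geometric theory [3,4]. These experiments are done at an excitonic resonance, where the intermediate state contains a strongly correlated valence hole. Zang and Birman [5] diagonalized this magneto-exciton problem for $N=4$ and $5$ electrons. They found a cross-polarized peak a little above the gap, and only elastic scattering for equal polarizations. The resonance has also been described by perturbation theory [6,7]. Nguyen and Son [8] showed that RS measures the kinetic stress tensor, but they required the detuning to be much larger than the Landau level spacing. Liou *et al.* [9] computed the spectrum of this operator for $N\le12$ and saw its peak broaden with $N$. The peak lies in a continuum, so its fate at large $N$ is not obvious; in Chern bands it is strongly damped [10]. The sum rules of Ref. [4] do not limit its width.

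In this letter we treat both the resonance and the line for arbitrary $N$. (i) At electron-hole separation $d=0$ we sum over the magneto-exciton states exactly. This extends the stress-tensor description to zero detuning, for the Coulomb or any other isotropic interaction. (ii) For the hard-core model at $\nu=1/3$ we obtain two further sum rules. We prove that the line has extensive weight, a center between $0.6V_1$ and $1.77V_1$, and an rms width of at most $1.05V_1$. (iii) We prove that this line persists for a weak electron-hole asymmetry, uniformly in $N$.

We work in the plane, with spin-polarized electrons $e_m$ in the lowest Landau level and the magnetic length as unit. Uniform light commutes with magnetic translations. For a given hole level it can therefore couple only to $\sum_m e_m^\dagger h_m^\dagger$, and not to the shifted operators $\sum_m e_m^\dagger h^\dagger_{m\pm1}$ used on the sphere in Ref. [5]. The two circular polarizations thus need two hole levels:

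$$P_a^\dagger=\sum_m e_m^\dagger h_m^\dagger,\qquad P_b^\dagger=\sum_m e_m^\dagger h_m'^\dagger .\tag{1}$$

The resonant level $a$ has the form factor $e^{-q^2/4}$. Level $b$ lies an energy $\Lambda$ higher. Valence band mixing connects the two through the form factor between Landau orbitals 0 and 2, which we write as $\eta(q_x\pm iq_y)^2e^{-q^2/4}$. The real constant $\eta$ and the sign depend on the band structure. Our model keeps the leading order in $1/\Lambda$ and all orders in the interaction within the resonant level.

Let $V(q)$ and $-U(q)$ be the electron-electron and electron-hole potentials, with pseudopotentials $V_m$ and $-U_m$. For Coulomb forces $U=Ve^{-qd}$. The magneto-exciton Hamiltonian is

$$H=H_e-\sum U_{12;34}\,e_1^\dagger e_3h_4^\dagger h_2,\qquad H_e=\tfrac12\sum V_{12;34}\,e_1^\dagger e_2^\dagger e_4e_3 .\tag{2}$$

The hole is scattered from $b$ to $a$ by $W=-\eta\sum w^\pm_{12;34}e_1^\dagger e_3h_4^\dagger h_2'$. In terms of the guiding centers $\vec R_i$,

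$$w^\pm_{ij}=\int\frac{d^2q}{(2\pi)^2}\,U(q)(q_x\pm iq_y)^2e^{-q^2/2}e^{i\vec q\cdot(\vec R_i-\vec R_j)},\qquad O_\pm=\sum_{i<j}w^\pm_{ij}.\tag{3}$$

For $U=V$, the $O_\pm$ are the kinetic stress operators of Refs. [8,9].

We measure the incident and scattered photon energies, $\omega_1$ and $\omega_2=\omega_1-\Omega$, from the bare edge of level $a$. Put $G=(\omega_1+E_i-H+i\gamma)^{-1}$, where $\gamma>0$ is the hole broadening, and $J=WP_b^\dagger$. The cross-polarized amplitudes between eigenstates of $H_e$ with $E_f-E_i=\Omega$ are

$$M_{ab}=-\Lambda^{-1}\langle f|P_aGJ|i\rangle,\qquad M_{ba}=-\Lambda^{-1}\langle f|J^\dagger GP_a^\dagger|i\rangle .\tag{4}$$

We first sum over the intermediate states. For a two-body kernel $v$, define $D[v]=\sum v_{12;34}e_1^\dagger e_2^\dagger h_4^\dagger e_3$. Since $e_1^\dagger e_2^\dagger$ is antisymmetric, only odd relative angular momenta contribute to it. On states without holes, normal ordering gives $[H_e,P_a^\dagger]=D[V]$ and $(H-H_e)P_a^\dagger=E_XP_a^\dagger-D[U]$. Here $E_X=-\int d^2q\,U(q)e^{-q^2/2}/(2\pi)^2$. Hence

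$$HP_a^\dagger=P_a^\dagger(H_e+E_X)+Y,\qquad Y=D[V-U].\tag{5}$$

The case $Y=0$ is the well known hidden symmetry [11].

The same normal ordering applies to $W$. Any partial trace of $w^\pm$ commutes with magnetic translations and is therefore a constant. It also carries angular momentum 2, so it vanishes. This leaves

$$J=-\eta D[w^\pm],\qquad P_aJ=\eta\sum w^\pm_{12;34}\,e_4e_1^\dagger e_2^\dagger e_3=2\eta\,O_\pm .$$

By Eq. (5), $GP_a^\dagger|i\rangle=(P_a^\dagger+GY)|i\rangle/(\omega_1-E_X+i\gamma)$, and a similar identity holds for $\langle f|P_aG$. For every $d$ we obtain

$$M_{ab}=-\frac{\langle f|2\eta O_\pm+Y^\dagger GJ|i\rangle}{\Lambda(\omega_2-E_X+i\gamma)},\qquad M_{ba}=-\frac{\langle f|2\eta O_\mp+J^\dagger GY|i\rangle}{\Lambda(\omega_1-E_X+i\gamma)} .\tag{6}$$

At $d=0$, and more generally whenever $U_m=V_m$ for odd $m$, the operator $Y$ vanishes. The RS efficiencies are then

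$$\mathcal W_{ab}=\frac{4\eta^2}{\Lambda^2}\frac{I_\pm(\Omega)}{(\omega_2-E_X)^2+\gamma^2},\qquad \mathcal W_{ba}=\frac{4\eta^2}{\Lambda^2}\frac{I_\mp(\Omega)}{(\omega_1-E_X)^2+\gamma^2},\tag{7}$$

where $I_\pm(\Omega)=\sum_f|\langle f|O_\pm|i\rangle|^2\delta(\Omega-E_f+E_i)$.

Eq. (7) holds at any filling and for arbitrarily small $\gamma$. One chirality has only an outgoing resonance, and the other has only an incoming one. Once the Lorentzian is divided out, the hole does not distort the spectrum at all. The resonant co-polarized amplitude is proportional to $\langle f|P_aP_a^\dagger|i\rangle$. It is purely elastic, because $P_aP_a^\dagger$ only counts empty orbitals.

We now turn to the line itself, using the hard-core model [12]: $V_1=U_1=1$, with all higher pseudopotentials zero. The standard Laguerre matrix elements and the identity $x^2L^{(2)}_{m-2}=m(m-1)(L_{m-2}-2L_{m-1}+L_m)$ give, up to a common phase,

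$$\langle m-2|w^-|m\rangle=\sqrt{m(m-1)}\,(U_{m-2}-2U_{m-1}+U_m).\tag{8}$$

So $H_e=\sum_{i<j}\Pi_{ij}$ and $O_-=\sqrt6\,T$, with $T=\sum_{i<j}T_{ij}$. Here $\Pi_{ij}=|1\rangle\langle1|$ and $T_{ij}=|1\rangle\langle3|$ act on the relative angular momentum of the pair.

We write wave functions as analytic functions with weight $e^{-\sum|z_j|^2}$. A normalized zero-energy state $\Psi$ is $\prod_{i<j}(z_i-z_j)^3$ times a symmetric function, which is constant for the Laughlin state. Since $T^\dagger\Psi=0$ [9,13], only one of the two channels in Eq. (7) is active.

Put $I=I_-/6$ and $\mu_k=\int\Omega^kI\,d\Omega$. Let $\bar\Omega$ and $\Gamma$ be the mean and rms width of the normalized oscillator strength $I/(\Omega\mu_{-1})$. We will prove that, for every $N$ and every zero-energy state with $T\Psi\ne0$,

$$0.6\le\bar\Omega\le1.77,\qquad \Gamma^2\le(\bar\Omega-0.6)(2.7-\bar\Omega)\le1.05^2 .\tag{9}$$

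For the Laughlin state we will also prove that

$$\tfrac25N-o(N)\le\mu_{-1}\le\tfrac{16}{11}N .\tag{10}$$

We begin with the sum rules. Introduce

$$x=\frac{z_1-z_2}{\sqrt2},\qquad y=\frac{z_1+z_2}{\sqrt2},\qquad u_j=\frac{2z_j-z_1-z_2}{\sqrt6}\quad(j\ge3).$$

Let $N_r$ be the sum over $j$ of the projectors on $u_j^r$. It counts the electrons with angular momentum $r$ relative to the pair $(1,2)$.

The transposition $\sigma_{2j}$ sends $x\to(x-\sqrt3u_j)/2$ and $u_j\to-(\sqrt3x+u_j)/2$. It conserves total degree, and its diagonal element in the state $x^ku_j^r$ is

$$s_{k,r}=\frac{(-1)^r}{2^{k+r}}\sum_l\binom kl\binom rl(-3)^l .\tag{11}$$

With $Q=\sum_j\partial_j^2/\sqrt6$ we have $\Pi_{ij}Q\Psi=T_{ij}\Psi$, and so $T\Psi=H_eQ\Psi$. Thus there is no weight at $\Omega=0$, and $\mu_{-1}=\sum_{i<j}\|T_{ij}\Psi\|^2=\mathcal N_3$. Here $\mathcal N_m$ is the mean number of pairs of relative angular momentum $m$ in $\Psi$. This is the shear modulus sum rule [4].

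For the higher moments we use the fact that $\Pi_{12}T_{kl}\Psi=0$ for disjoint pairs. The corresponding property of the graviton trial state was noted in Ref. [14]. Put $\phi=T_{12}\Psi$. Antisymmetry gives $T_{1j}\Psi=-\sigma_{2j}\phi$ and $T_{2j}\Psi=-\sigma_{1j}\phi$, and these two vectors have the same image under $\Pi_{12}$. Therefore

$$\Pi_{12}T\Psi=(1+K)\phi,\qquad K=\sum_r\kappa_rN_r,\qquad \kappa_r=-2s_{1,r}=(3r-1)\left(-\tfrac12\right)^r .\tag{12}$$

Any three electrons in $\Psi$ have relative degree 9 or at least 11, because no translation-invariant symmetric polynomial is linear. So $N_r\phi=0$ unless $r=6$ or $r\ge8$, and from now on $K$ includes only these $r$.

Let $\langle\cdots\rangle$ denote the normalized average in $\phi$. Since $\mu_0=\sum_{i<j}\langle T_{ij}\Psi|\Pi_{ij}T\Psi\rangle$ and $\mu_1=\sum_{i<j}\|\Pi_{ij}T\Psi\|^2$, we find

$$\mu_0=\mathcal N_3\langle1+K\rangle,\qquad \mu_1=\mathcal N_3\langle(1+K)^2\rangle .\tag{13}$$

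In other words, $\bar\Omega=1+\langle K\rangle$ and $\Gamma^2=\langle K^2\rangle-\langle K\rangle^2$. Both are fixed by the few electrons near a single pair. For the $N=3$ Laughlin state only $r=6$ occurs, and the line is a delta function at $\Omega=81/64$.

Next we bound $K$. The terms of $N_r$ do not commute, since the pair recoils, so the Pauli principle does not give $N_r\le1$. Instead we apply it in a fixed frame and average over positions, in the spirit of bootstrap calculations [15].

The Pauli principle does give $\sum_{j\ge3}|0\rangle\langle0|_y\otimes|m\rangle\langle m|_{z_j}\le|0\rangle\langle0|_y$. Translate all particles by $\zeta$ and integrate with the measure $2d^2\zeta/\pi$. The right side becomes 1. On the left, $u_j$ is unchanged, while the center of mass $Z=(\sqrt2y+z_j)/\sqrt3$ moves by $\sqrt3\zeta$. Each term therefore becomes $2/3$ of its partial trace over $Z$. Using $z_j=(Z+\sqrt2u_j)/\sqrt3$, we get the operator inequalities

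$$B_m\equiv\sum_{r=0}^m\beta_r(m)N_r\le1,\qquad \beta_r(m)=\frac23\binom mr\frac{2^r}{3^m}.\tag{14}$$

We dominate the positive terms of $K$ by $1.45B_9+0.225B_{16}$, and the negative terms by $0.36B_{14}$. The table compares $|\kappa_r|$, rounded up, with the coefficient of $N_r$ in the relevant combination, rounded down.

| $r$ | 6 | 8 | 10 | 12 | 14 | 9 | 11 | 13 |
|---|---|---|---|---|---|---|---|---|
| $\lvert\kappa_r\rvert$ | .26563 | .0899 | .0284 | .0086 | .0026 | .0508 | .0157 | .0047 |
| coefficient | .26581 | .1246 | .0285 | .0259 | .0068 | .0514 | .0374 | .0057 |

For $r\ge15$ we use a cruder bound. As a function of $m$, $\beta_r(m)$ is a negative binomial distribution of variance $3(r+1)/4$. Spreading each point over a unit interval adds $1/12$ to the variance, and a density bounded by $p$ has variance at least $1/(12p^2)$. So $\max_m\beta_r(m)\ge(9r+10)^{-1/2}$, and Eq. (14) gives $N_r\le r$.

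In this range $r|\kappa_r|$ falls by more than a factor 3 when $r\to r+2$. The remaining even terms therefore contribute less than $0.018$, and the odd terms less than $0.031$. Altogether,

$$-0.4\le K\le1.7 .\tag{15}$$

It follows that $\langle(K+0.4)(1.7-K)\rangle\ge0$. This proves all of Eq. (9) except $\bar\Omega\le1.77$, for which we need two more inequalities.

(i) On functions antisymmetric in $z_3,\dots,z_N$, the operator $1-\sum_{j\ge3}\sigma_{2j}$ is a positive multiple of the antisymmetrizer of $z_2,\dots,z_N$. Its average in the state $x\phi$ gives

$$\sum_rs_{2,r}\langle N_r\rangle\le1,\qquad s_{2,r}=\tfrac18(9r^2-21r+2)\left(-\tfrac12\right)^r .\tag{16}$$

(ii) At $y=0$, every translate of $\phi$ is divisible by $\prod_{j\ge3}z_j^6\prod_{3\le i<j}(z_i-z_j)^3$. Order the exponents of $z_3,\dots,z_N$ in any of its monomials as $m_1<m_2<\cdots$. Their partial sums are at least those of the sequence $l_i=6,9,12,\dots$, which is the familiar squeezing property [16].

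For $0<\lambda<1$, convexity gives $\lambda^{m_i}-\lambda^{l_i}\le(m_i-l_i)\lambda^{m_i}\ln\lambda$. Summation by parts then gives $\sum_i\lambda^{m_i}\le\lambda^6/(1-\lambda^3)$. Averaging over translations, we have $\sum_m\lambda^m\langle B_m\rangle\le\lambda^6/(1-\lambda^3)$. Now $\sum_m\lambda^m\beta_r(m)=2(2\lambda)^r/(3-\lambda)^{r+1}$, so the choice $\lambda=6/7$ yields

$$\sum_r\left(\tfrac45\right)^{r-6}\langle N_r\rangle\le\left(\tfrac{15}{14}\right)^7\tfrac{343}{127}<4.38 .\tag{17}$$

For $r=6$ and $r\ge8$,

$$\kappa_r-0.56\,s_{2,r}=-(0.63r^2-4.47r+1.14)\left(-\tfrac12\right)^r\le\tfrac3{64}\left(\tfrac45\right)^{r-6}.$$

This is an equality at $r=6$, and the left side is negative for even $r\ge8$. For odd $r$ it requires the quadratic to be at most $3(8/5)^{r-6}$. At $r=9$ and $11$ this reads $11.94<12.28$ and $28.2<31.4$, and the right side grows faster thereafter. Hence $\langle K\rangle\le0.56+\frac3{64}(4.38)<0.77$, which completes the proof of Eq. (9).

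We can now prove Eq. (10). Let $n_k$ be the occupation of orbital $k$ centered at $\zeta$. Let $[\cdots]$ denote the expectation in $\Psi$ integrated with $d^2\zeta/\pi$, so that $[n_k]=N$.

The translation average used above gives $[n_kn_l]=\frac12\sum_m\mathcal N_m\,p^{kl}_m$. Here $p_m^{kl}$ is the weight of the determinant $(k,l)$ in the normalized state $x^my^{k+l-m}$. Expanding these states, we find $[n_0n_1]=[n_0n_2]=0$ and

$$[n_0n_4]=[n_1n_3]=\frac{\mathcal N_3}4,\qquad [n_1n_2]=\frac{3\mathcal N_3}8,$$

$$[n_2n_3]=2[n_1n_4]=\frac{2\mathcal N_3+5\mathcal N_5}{16},\qquad [n_2n_4]=\frac{6\mathcal N_3+5\mathcal N_5}{32}.$$

Three occupied orbitals must have indices adding to at least 9. When the sum is 9, the three electrons are in the $N=3$ Laughlin state. There the determinants $(2,3,4)$ and $(1,3,5)$ have coefficients $-15$ and $6$. Their weights are in the ratio $225\cdot2!\,3!\,4!:36\cdot3!\,5!=5:2$, so $[n_2n_3n_4]\le\frac52[n_1n_3]$.

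Every determinant occurring in $\Psi$ obeys $n_1(n_2+n_3+n_4)\le n_1$ and $n_2(n_1+n_3+n_4)\le n_2+n_2n_3n_4$. After integration these become

$$22\mathcal N_3+5\mathcal N_5\le32N,\qquad 2\mathcal N_3+15\mathcal N_5\le32N .\tag{18}$$

The first gives the upper bound in Eq. (10).

For the lower bound, put $n=n_0+n_1+n_2+n_4$ and use $n-\frac12n(n-1)\le\min(1,n)$. The Laughlin state occupies only orbitals $k<3N$ about the origin. The mean of $n$ thus has a Gaussian tail beyond $|\zeta|=\sqrt{3N}$, and $[\min(1,n)]\le3N+o(N)$. Since $[n]=4N$,

$$14\mathcal N_3+5\mathcal N_5\ge16N-o(N).\tag{19}$$

Subtracting the second inequality of Eq. (18) from three times Eq. (19) gives $40\mathcal N_3\ge16N-o(N)$. This proves Eq. (10).

These bounds have three consequences for the RS spectrum.

(i) Eq. (15) gives $\langle(K-0.65)^2\rangle\le1.05^2$. By Chebyshev's inequality, more than half of the oscillator strength lies in $0.15<\Omega<3.15$ for every $N$. The rms width also stays below $1.05$, so the broadening seen in Ref. [9] cannot continue without limit.

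(ii) The numbers $1+\kappa_r$ are the known three-electron eigenvalues of $H_e$. Moving the other electrons far away shows that the gap in the plane is at most $1+\kappa_5=9/16$. The center of the line therefore lies strictly above the gap, as Ref. [5] found for small systems. It was recently proved that $H_e^2\ge H_e/25$ on spheres of large flux, for any particle number [17] (see also [15]). At fixed $N$ and total degree the spherical matrices converge to the planar ones, so $I(\Omega)=0$ for $\Omega<1/25$. We use this theorem nowhere else.

(iii) A narrower estimate follows if we accept two published bulk values [18], which we do not prove here. The projected structure factor $q^4/4$ corresponds to $\mu_{-2}=2N/3$. The fitted pair correlation coefficient $c_3\approx0.51$ gives $\mathcal N_3=\frac23(1+c_3)N$. The long-wavelength dynamic structure factor is proportional to $I/\Omega^2$, so it has mean $1+c_3$ and relative variance $\bar\Omega/(1+c_3)-1$. By Eq. (9), its rms width is then less than 42% of its mean, and $1.51\lesssim\bar\Omega\le1.77$.

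Finally we break the hidden symmetry, as a finite $d$ does. Keep the hard-core $V$ and the Laughlin state. Let the $U_m$ be arbitrary up to a fixed $m_0$ and zero beyond it, and suppose $\delta=\max_{m\ge1}|U_m-V_m|\le1$. The numerators in Eq. (6), acting on $\Psi$, then change by vectors $\xi$. We will show that

$$\langle\xi|H_e|\xi\rangle\le C\delta^2N\quad\text{for all }\omega_1\text{ and }N.\tag{20}$$

Here and below, $C$ depends only on $\gamma$, $\eta$, $m_0$ and $U_0$. At $\delta=0$, the window $0.15<\Omega<3.15$ carries a first moment proportional to $N$. By Eq. (20) and the triangle inequality, it still does so for all $\delta$ below a threshold independent of $N$. The forbidden chirality acquires a first moment of at most $C\delta^2N$.

To prove Eq. (20), note that $H$, $J$ and $Y$ are integrals over $\zeta$ of translates $H_\zeta$, $J_\zeta$, $Y_\zeta$ of even polynomials in finitely many orbitals. Also $\|Y_\zeta\|\le C\delta$. Since $\Psi$ contains no hole,

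$$Y^\dagger GJ\Psi=-i\int_0^\infty dt\,e^{i\omega_1t-\gamma t}\,e^{-iH_et}\,[Y^\dagger(t),J]\,\Psi ,\tag{21}$$

where $X(t)=e^{iHt}Xe^{-iHt}$. We have $H_e=\frac2\pi\int d^2\zeta\,A_\zeta^\dagger A_\zeta$, where $A_\zeta=e_{1,\zeta}e_{0,\zeta}$ annihilates $\Psi$. It is therefore enough to estimate $\int d^2\zeta\,\|F_\zeta\Psi\|^2$ for $F_\zeta=[A_\zeta,[Y^\dagger(t),J]]$.

We use the Lieb-Robinson argument in its continuum form [19]. Let $X$ be one of the even polynomials, centered at the origin. Let $g(t,\zeta)$ be the largest norm of $[X(t),c_\zeta]$ over the finitely many creation and annihilation operators $c_\zeta$ that occur at $\zeta$. Orbital overlaps are Gaussian, so the equation of motion for $c_\zeta$ gives

$$g(t,\zeta)\le g(0,\zeta)+C\int_0^tdt'\int d^2\zeta'\,e^{-|\zeta-\zeta'|^2/4}\,g(t',\zeta').$$

Iteration yields $g\le Ce^{vt-|\zeta|}$, with $v$ independent of $N$.

Consider now a nested commutator of at most four localized operators, one of them evolved in time, whose centers have diameter $\rho$. The operators split into two groups at least $\rho/3$ apart. The nested commutator would vanish if the groups commuted, so reordering its factors bounds it by $C\min(1,e^{vt-\rho/3})$. Integrating over the centers of $Y$ and $J$ gives

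$$\|F_\zeta\|\le C\delta(1+t)^4,\qquad \|[F_\zeta,c_{\zeta'}]\|\le C\delta(1+t)^4e^{vt/2-|\zeta-\zeta'|/6}.\tag{22}$$

It remains to control points $\zeta$ outside the droplet. Let $N_{in}$ count the electrons in orbitals $k<3N$ about the origin, and $N_{out}$ the rest. The operator $F_\zeta$ removes two electrons and $N_{out}\Psi=0$, so $(2+N_{out})F_\zeta\Psi=[F_\zeta,N_{in}]\Psi$.

Expand each orbital $k$ in coherent states at $\zeta'$. The overlaps are at most $e^{-(|\zeta'|-\sqrt k)^2/2}$, so Eq. (22) gives

$$\|F_\zeta\Psi\|\le C\delta N^2(1+t)^4\,e^{vt/2-(|\zeta|-\sqrt{3N})/6}.$$

We use this bound for $|\zeta|>\sqrt{3N}+3vt+12\ln N$, and the first bound of Eq. (22) inside that circle. The result is $\int d^2\zeta\,\|F_\zeta\Psi\|^2\le C\delta^2(1+t)^{10}N$. Because of the factor $e^{-\gamma t}$ in Eq. (21), $\|H_e^{1/2}Y^\dagger GJ\Psi\|\le C\delta\sqrt N$.

The term $J^\dagger GY\Psi$ is treated in the same way, with $J$ and $Y$ exchanged. By Eq. (8), $O_\pm$ itself changes by a short-range two-body operator $\delta O$ with coefficients of order $\delta$. The same estimate applies to it with $F_\zeta=[A_\zeta,\delta O]$. This proves Eq. (20).

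Eqs. (6) and (7) include the Coulomb interaction, whereas Eqs. (9), (10) and (20) are proved only for hard-core electrons. Our width bound is much larger than the widths seen in small systems, and it does not establish a long graviton lifetime. The exact rms width is given by Eq. (13), which requires only short-range three- and four-body correlations of the Laughlin state.
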